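\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
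\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Curves of arbitrary genus in moduli spaces]{Curves of arbitrary genus in moduli spaces of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r\ge 2$, with
fixed determinant of degree prime to $r$, on any smooth projective
curve of genus $g\ge 2$. We prove that an integral curve of
anticanonical degree $2k$ on $M$ has arithmetic genus at most
$k(k-1)/2$. For $(g,r)\ne(2,2)$ and every $b\ge1$, this leaves two
possible values for the least degree of a curve of genus $b$ on $M$.
For all large $b$ we find the least degree exactly and classify the
curves that attain it. They lie in planes, and the planes of $M$ are
of three explicit types.
\end{abstract}

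\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$, an integer
$r\ge2$, and a line bundle $\sL$ on $C$ whose degree $d$ is prime to
$r$. The stable bundles of rank $r$ and determinant $\sL$ form a
projective Fano manifold $M$. We write $\Theta$ for the ample
generator of $\Pic(M)$, so that $-K_M=2\Theta$. In \cite{Su2}, Sun
posed the problem of finding the least anticanonical degree $\delta(b)$
of an integral curve of geometric genus $b$ on $M$, and of describing
the curves of that degree.

For $b=0$ the answer is due to Mok and Sun \cite{MS}: the minimal curves
are lines in certain spaces of extensions. The rational curves of
least degree through a general point were found in \cite{Su1}. For
$b=1$ and $C$ generic, Sun \cite{Su2} proved that $\delta(1)=6$ when
$r=2$. Liu \cite{Li} obtained the same value when $r=3$, where new
minimal curves appear. Both proofs go through the possible
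Harder--Narasimhan types one by one, and both depend on the
classification of bundles on an elliptic curve.

The expected answer is given by plane curves. Unless $(g,r)=(2,2)$,
the variety $M$ contains a plane, and therefore
$$\delta(b)\le 2\kappa(b),\qquad\text{where}\quad
\kappa(b)=\left\lceil\frac{3+\sqrt{8b+1}}{2}\right\rceil$$
is the least degree of a plane curve of geometric genus $b\ge1$.
Equality would follow if $\Theta$ were very ample. Brivio and Verra
proved very ampleness for $r=2$ \cite{BV1}, and they showed that
$|\Theta|$ defines a birational morphism when $d=1$ \cite{BV2}. For
general $r$ and $d$, the results on very ampleness \cite{EP} and on
base point freeness \cite{LB} concern multiples of $\Theta$ that grow
with $r$. A lower bound for $\delta(b)$ obtained from a very ample
multiple $c\Theta$ misses the expected value by a factor of about $c$.

In this paper we treat all $b$, all coprime $r$ and $d$, and all
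curves $C$. We show that every integral curve $B\subset M$ satisfies
$$p_a(B)\le \frac{k(k-1)}{2},\qquad k=\Theta\cdot B$$
(see Theorem \ref{genus}). For $(g,r)\neq(2,2)$ it follows that
$\delta(b)$ is $2\kappa(b)-2$ or $2\kappa(b)$ for every $b\ge1$. We then
solve Sun's problem for all $b\ge b_0(g,r)$: we have
$$\delta(b)=2\kappa(b),$$
and the minimal curves are exactly the curves of degree $\kappa(b)$ and
genus $b$ in the planes of $M$ (see Theorem \ref{main}). Every plane
is of \textbf{split type}, \textbf{kernel type} or \textbf{cokernel
type} (see Proposition \ref{planes}). For $b<b_0(g,r)$ our method does
not decide between the two values. In particular it does not recover
the results on $b=1$ quoted above.

The genus bound is proved by Castelnuovo's method of counting the
conditions imposed by a hyperplane section. (See \cite{PP} for a
version of this method on abelian varieties.) We do not use sections
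of $\Theta$. In their place we use globally generated vector bundles
on $B$ of large rank $\rho$ and slope at most $k$, which depend on a
pair of general bundles on $C$. Since these general bundles have no
Poincar\'e family, every dimension in the count is divisible by
$\rho$. A strict inequality therefore gains a whole multiple of $\rho$,
and the count proceeds almost as it does for a line bundle.
Divisibility of this kind goes back to Ramanan \cite{Ra}; see also
\cite{DN,KS,Ho}. The idea of using it to round off an inequality
appears for matrix semi-invariants in \cite{IQS,DM} and for
generalized theta functions in \cite{LB}.

The paper is arranged as follows. Section 2 contains a degree formula
for families and two lemmas on general bundles. In Section 3 we study
families of maximal subbundles and prove that our vector bundles
separate the points of $M$. In Section 4 we prove the genus bound. In
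Section 5 we apply it to surfaces of degree one, classify the planes,
and prove Theorem \ref{main}. We end with a conjecture on the
remaining values of $b$.

\section{The degree of families and general bundles}

The \emph{class} of a coherent sheaf $F$ on $C$ is
$[F]=(\rk F,\deg F)\in\ZZ^2$. We put
$$\pair{(n,e)}{(n',e')}=ne'-n'e.$$
For classes of positive rank, $\pair{\alpha}{\alpha'}>0$ means
$\mu(\alpha)<\mu(\alpha')$. Torsion sheaves have slope $+\infty$, and
conditions on $\mu_{\min}$ and $\mu_{\max}$ are vacuous for the zero
sheaf.

Let $\alpha=(n,e)$ with $n>0$. A vector bundle $G$ has \emph{type}
$\alpha$ if it has rank $n$ and degree $e-n(g-1)$. In that case
$$\chi(G,F)=\dim\Hom(G,F)-\dim\Ext^1(G,F)=\pair{\alpha}{[F]}.$$
The bundles of type $\alpha$ form a smooth irreducible stack
$\mathfrak B(\alpha)$. A statement holds for \emph{sufficiently
divisible} $N$ if it holds for all positive multiples of some integer.

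For a variety $Z$, let $f:C\times Z\to C$ and $\pi:C\times Z\to Z$ be
the projections. Suppose that $Z$ is a smooth projective curve and
that $\sF$ is a vector bundle on $C\times Z$ with fibers $\sF_z$. Define
$$w(\sF)=[Rf_*\sF]-\chi(\sO_Z)[\sF_z]\in\ZZ^2,\qquad
\theta(\sF)=\pair{w(\sF)}{[\sF_z]}.$$
The invariant $w$ is additive in exact sequences, and
$$w(f^*F)=0,\qquad w(\sF\otimes\pi^*L)=w(\sF)+\deg L\cdot[\sF_z].$$
For $G$ of type $\alpha$, computing $\chi(f^*G^\vee\otimes\sF)$ by means
of the two projections gives
\begin{equation}\label{degree}
\deg R\pi_*\sHom(f^*G,\sF)=\pair{\alpha}{w(\sF)}.
\end{equation}
Thus $\theta(\sF)$ is the degree of the theta line bundle
$(\det R\pi_*\sHom(f^*G,\sF))^{-1}$, where $G$ has type $[\sF_z]$. Theta
line bundles are ample on the moduli spaces of semistable bundles, and
on $M$ this one is $\Theta$ (see \cite{DN,Fa}). Hence, if all $\sF_z$
are semistable, then $\theta(\sF)\ge0$, with equality if and only if the
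moduli map is constant. If $\sF$ defines $\phi:Z\to M$, then
$\theta(\sF)=\deg\phi^*\Theta$.

\begin{lem}\label{vanish}
Let $F$ be a coherent sheaf on $C$ and $\alpha$ a class of positive
rank. For $N$ sufficiently divisible and $G$ general of type $N\alpha$,
we have $\Ext^1(G,F)=0$ if $\mu_{\min}(F)\ge\mu(\alpha)$, and
$\Hom(G,F)=0$ if $\mu_{\max}(F)\le\mu(\alpha)$.
\end{lem}

\begin{proof}
Both conclusions are open conditions on $G$ and are preserved by
direct sums. Torsion sheaves cause no difficulty, so we may assume
that $F$ is a semistable bundle, and it is enough to find one $G$. By
Faltings' theorem \cite[Theorem I.2]{Fa} there is a bundle $G_0\ne0$
with $\Hom(G_0,F)=\Ext^1(G_0,F)=0$. Taking a sum of copies, we may assume
$\rk G_0=N\rk\alpha$.

If $\mu(F)\ge\mu(\alpha)$, there is a subsheaf $G\subset G_0$ of type
$N\alpha$, and $\Ext^1(G,F)$ is a quotient of $\Ext^1(G_0,F)$. If
$\mu(F)\le\mu(\alpha)$, there is a bundle $G\supset G_0$ of type
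$N\alpha$, and $\Hom(G,F)\subset\Hom(G_0,F)$.
\end{proof}

\begin{lem}\label{divis}
Let $\sV$ be a vector bundle on a nonempty open substack of
$\mathfrak B(N_1\alpha_1)\times\dots\times\mathfrak B(N_m\alpha_m)$.
Suppose that, for each $i$, the scalar automorphisms of the $i$-th
bundle act on $\sV$ with weight $\epsilon_i\in\{1,-1\}$. Then
$N_1\cdots N_m$ divides $\rk\sV$.
\end{lem}

\begin{proof}
Choose $G_i$ of type $\alpha_i$ and let
$x=(G_1^{\oplus N_1},\dots,G_m^{\oplus N_m})$. Extend $\sV$ to a coherent
sheaf on the product, and keep only the summand of weight
$(\epsilon_i)$. The stack is smooth and irreducible, so
$$\rk\sV=\sum_j(-1)^j\dim L_jx^*\sV.$$
Each $L_jx^*\sV$ is a representation of $\prod{\rm GL}_{N_i}$ in which
the scalars act with weights $(\epsilon_i)$. The group ${\rm GL}_N$
contains matrices $u,v$ with $u^N=v^N=1$ and $uv=\zeta vu$, where $\zeta$
is a primitive $N$-th root of unity. These relations, and also those
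with $\zeta^{-1}$ in place of $\zeta$, present the matrix algebra
${\rm M}_N(\CC)$. So each $L_jx^*\sV$ is a module over
$\bigotimes{\rm M}_{N_i}(\CC)={\rm M}_{N_1\cdots N_m}(\CC)$.
\end{proof}

\begin{rmk}\label{natural}
We call a vector space, or a sheaf on a fixed curve, attached to
general bundles $G_1,\dots,G_m$ \emph{natural} if it is the fiber of a
flat family over a dense open substack, with all weights $\pm1$. Our
constructions use cohomology, tensor products, kernels, images,
Harder--Narasimhan filtrations, socles and reduced supports. These
operations commute with isomorphisms and with extensions of the
ground field, so they can be carried out over a dense open substack.
Only the weights need to be checked.

If $X$ is a natural sheaf on $C$ attached to a general $G$ of type
$N\alpha$, then $[X]\in N\ZZ^2$. To see this, apply Lemma \ref{divis}
to ${\rm H}^0(X(jp))$ for a point $p\in C$ and two consecutive large $j$.
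\end{rmk}

\section{Maximal subbundles and separation of points}

Let $\alpha_1,\alpha_2$ be classes of positive rank with
$\pair{\alpha_1}{\alpha_2}=1$, and put $\alpha=\alpha_1+\alpha_2$. They
form a basis of $\ZZ^2$. A class of positive rank whose slope lies
strictly between $\mu(\alpha_1)$ and $\mu(\alpha_2)$ has both coordinates
positive. So it either equals $\alpha$ or has rank greater than
$\rk\alpha$. This gives the following standard facts.

\begin{lem}\label{farey}
{\rm (1)} If $E$ is stable of class $\alpha$ and $S\subset E$ has class
$\alpha_1$, then $S$ and $E/S$ are stable bundles.

{\rm (2)} A nonzero map from a stable bundle of class $\alpha_1$ to a
stable bundle of class $\alpha_2$ is injective or surjective.
\end{lem}

\begin{proof}
Every proper subsheaf of $E$ has slope at most $\mu(\alpha_1)$, and every
proper quotient has slope at least $\mu(\alpha_2)$. Since $\alpha_1$ and
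$\alpha_2$ are primitive, (1) follows. In (2) the image has rank less
than $\rk\alpha$. Its slope is therefore $\mu(\alpha_1)$ or
$\mu(\alpha_2)$, and stability gives the claim.
\end{proof}

The next proposition says that the subbundle and the quotient cannot
both vary in moduli. For rank two, compare \cite{LN}.

\begin{prop}\label{euclid}
Let $E$ be stable of class $\alpha$, let $Z$ be a smooth projective
curve, and let
$$0\to\sS\to f^*E\to\sQ\to0$$
be an exact sequence of bundles on $C\times Z$ with $[\sS_z]=\alpha_1$.
Then $\theta(\sS)=0$ or $\theta(\sQ)=0$.
\end{prop}

\begin{proof}
We use induction on $\rk E$. Suppose that both numbers are positive. We
may replace $Z$ by the normalization of its image in the Quot scheme
of $E$. Take a general $z_0\in Z$, and put $S=\sS_{z_0}$, $Q=\sQ_{z_0}$.
The maps $\sS\to f^*Q$ and $f^*S\to\sQ$ vanish on the fiber over $z_0$
and on no other fiber. Up to sign, their derivative at $z_0$ is the
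tangent vector to $Z$ in $\Hom(S,Q)$, which is nonzero. We obtain maps
$$\sS(z_0)\to f^*Q,\qquad f^*S\to\sQ(-z_0)$$
that are nonzero on every fiber. Put $w=w(\sQ)=-w(\sS)$. Then
$\theta(\sS)=\pair{\alpha_1}{w}$ and $\theta(\sQ)=\pair{w}{\alpha_2}$.

If $\rk\alpha_1<\rk\alpha_2$, the first map is injective on every fiber,
and its cokernel $\sQ'$ is a bundle, by Lemma \ref{farey}. We have
$$\theta(\sQ')=\pair{w-\alpha_1}{\alpha_2-\alpha_1}
=\theta(\sS)+\theta(\sQ)-1>0.$$
This contradicts the induction hypothesis for $Q$ and the pair
$(\alpha_1,\alpha_2-\alpha_1)$.

If $\rk\alpha_1>\rk\alpha_2$, the second map is surjective. Its kernel
$\sS'$ satisfies
$$\theta(\sS')=\pair{\alpha_2-w}{\alpha_1-\alpha_2}
=\theta(\sS)+\theta(\sQ)-1>0.$$
This contradicts the induction hypothesis for $S$ and the pair
$(\alpha_1-\alpha_2,\alpha_2)$.

If the two ranks are equal, both are $1$. For general $z,z'$, the map
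$\sS_z\oplus\sS_{z'}\to E$ is then injective with cokernel of length one.
So $\det E\otimes\sS_z^{-1}\otimes\sS_{z'}^{-1}$ lies on the curve
$C\subset\Pic^1(C)$, and it sweeps out this curve when $z'$ is fixed.
Letting $z'$ vary, we find infinitely many translations that preserve
$C$. This is impossible since $g\ge2$.
\end{proof}

\begin{lem}\label{rigid}
Let $E,E'$ be stable of class $\alpha$. Suppose that infinitely many
nonisomorphic stable bundles of class $\alpha_1$ admit nonzero maps to
both $E$ and $E'$. Then $E\cong E'$.
\end{lem}

\begin{proof}
These bundles form a closed subset of a fine projective moduli space.
Let $Z$ be the normalization of a complete curve in this subset, and
$\sV$ the family on $C\times Z$. A line subbundle $L$ of
$\pi_*\sHom(\sV,f^*E)$ gives a map $\sS=\sV\otimes\pi^*L\to f^*E$ that is
nonzero on every fiber. It is injective on every fiber, by Lemma
\ref{farey}(2) for the pair $(\alpha_1,\alpha)$. Since $\theta(\sS)>0$,
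Proposition \ref{euclid} shows that the quotients are all isomorphic.
So we have
\begin{equation}\label{const}
0\to\sS\to f^*E\to f^*Q\otimes\pi^*H\to0,
\end{equation}
where $Q$ is stable of class $\alpha_2$ and $H$ is a line bundle of
degree $\theta(\sS)>0$. There is a similar sequence for $E'$, with
kernel $\sS'=\sS\otimes\pi^*L'$ for some line bundle $L'$.

Let $G$ have type $\alpha_2$. Since $\chi(G,Q)=0$, the sequence
\eqref{const} shows that $\det R\pi_*\sHom(f^*G,\sS)$ is trivial. The
same holds for $\sS'$. As $\chi(G,\sS_z)=-1$, it follows that $L'$ is
trivial. Thus there is a nonzero map $\sS\to f^*E'$. We have
$\Hom(Q,E')=0$ and ${\rm H}^0(H^{-1})=0$, so the K\"unneth formula gives
$$\Ext^1(f^*Q\otimes\pi^*H,f^*E')=0.$$
Hence the map extends to $f^*E$. It gives a nonzero map $E\to E'$, which
is an isomorphism.
\end{proof}

From now on $\beta=(r,d)$, and $\beta_i=(r_i,d_i)$ are the unique classes
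of positive rank with
$$\beta=\beta_1+\beta_2,\qquad\pair{\beta_1}{\beta_2}=1.$$
We write $\mu_i=\mu(\beta_i)$. Let $E$ be stable of class $\beta$, and let
$G_i$ have type $N_i\beta_i$. We say that $G_1$ is \emph{good} for $E$ if
$\Ext^1(G_1,E)=0$, and that $G_2$ is \emph{good} for $E$ if
$\Hom(G_2,E)=0$. By Lemma \ref{vanish}, general bundles are good when
the $N_i$ are sufficiently divisible. For good $G_1,G_2$, the spaces
$$A_E=\Hom(G_1,E),\qquad D_E=\Hom(E,G_2\otimes\omega_C)$$
have dimensions $N_1$ and $N_2$. Composition defines a linear map
$$m_E:A_E\otimes D_E\to V:=\Hom(G_1,G_2\otimes\omega_C).$$

\begin{thm}\label{separate}
Let $E\not\cong E'$ be stable of class $\beta$. For $N_1,N_2$
sufficiently divisible and $(G_1,G_2)$ general, the map
$$m_E+m_{E'}:(A_E\otimes D_E)\oplus(A_{E'}\otimes D_{E'})\to V$$
is injective.
\end{thm}

\begin{proof}
By openness and by taking direct sums, it is enough to find one pair
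$(G_1,G_2)$, good for $E$ and $E'$, for which the map is injective.
Replacing $E,E',G_1,G_2$ by $E^\vee$, $E'^\vee$,
$(G_2\otimes\omega_C)^\vee$, $(G_1\otimes\omega_C)^\vee$ leaves the
problem unchanged and exchanges $r_1$ and $r_2$. So we assume
$r_1\le r_2$.

Let $G=G_1$ be of type $N\beta_1$ and good for $E$ and $E'$. Consider the
evaluation map
$$\iota:G\to Y(G):=(E\otimes A_E^\vee)\oplus(E'\otimes A_{E'}^\vee).$$
The Harder--Narasimhan filtration of its cokernel gives a unique sheaf
$X(G)$ with $\iota(G)\subset X(G)\subset Y(G)$ and
\begin{equation}\label{cut}
\mu_{\min}\bigl(X(G)/\iota(G)\bigr)\ge\mu_2>
\mu_{\max}\bigl(Y(G)/X(G)\bigr).
\end{equation}
The kernel of $m_E+m_{E'}$ is
$$\Hom({\rm coker}\,\iota,G_2\otimes\omega_C)
=\Ext^1(G_2,{\rm coker}\,\iota)^\vee.$$
If $X(G)=Y(G)$ for some good $G$, we are done by Lemma \ref{vanish}. We
assume that $X(G)\ne Y(G)$ for all good $G$, and we shall deduce
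$E\cong E'$.

\smallskip
\emph{Step 1. For $N$ sufficiently divisible and $G$ general, $X(G)$ is
polystable of class $N\beta_1$, and it embeds in both $E^{\oplus N}$ and
$E'^{\oplus N}$.}

The sheaf $X=X(G)$ is natural, so $[X]=N(x\beta_1+y\beta_2)$ with
$x,y\in\ZZ$ by Remark \ref{natural}. Since $Y(G)$ is semistable of class
$2N\beta$, we have $y\le x$. Since $Y(G)/X$ is nonzero of slope less than
$\mu_2$, we have $x<2$. Finally $xr_1+yr_2>0$ and $r_1\le r_2$. Hence
$x=1$ and $y\in\{0,1\}$.

If $y=1$, then $X$ has the same slope as $Y(G)$. It is therefore of the
form $(E\otimes U)\oplus(E'\otimes U')$ for subspaces
$U\subset A_E^\vee$ and $U'\subset A_{E'}^\vee$. Such a subsheaf contains
$\iota(G)$ only if it is all of $Y(G)$. Thus $[X]=N\beta_1$.

Now let $X'$ be any nonzero natural subsheaf of $Y(G)$ with
$\mu(X')\ge\mu_1$ and $\rk X'\le Nr_1$. Its class is
$N(x'\beta_1+y'\beta_2)$ with $0\le y'\le x'$, so it must be $N\beta_1$.
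Applying this to the maximal destabilizing subsheaf of $X$, we see that
$X$ is semistable. Applying it to the socle, we see that $X$ is
polystable. Applying it to the images of $X$ in the two summands of
$Y(G)$, we see that both projections are injective.

\smallskip
For each such $N$, fix a dense open substack
$\mathfrak U_N\subset\mathfrak B(N\beta_1)$ of finite type over which the
$X(G)$ form a family as in Step 1. Let $\Sigma_N$ be the set of
isomorphism classes of stable summands of the $X(G)$, for
$G\in\mathfrak U_N$. Every member of $\Sigma_N$ has nonzero maps to $E$
and to $E'$.

\smallskip
\emph{Step 2. For $P\in\Sigma_N$ and any good $G'$ of type $N'\beta_1$,
restriction gives an isomorphism}
\begin{equation}\label{factor}
\Hom(X(G'),P)\cong\Hom(G',P).
\end{equation}

Injectivity follows from \eqref{cut} and $\mu(P)<\mu_2$. For
surjectivity we may replace $P$ by a sheaf $X(G)$ of which it is a
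summand. The bundle $Y(G)$ is a sum of copies of $E$ and $E'$. So any map
$G'\to X(G)\subset Y(G)$ is induced by a map $Y(G')\to Y(G)$. The
composite $X(G')\to Y(G)/X(G)$ kills the image of $G'$, so it is zero by
\eqref{cut}. Thus $X(G')$ maps into $X(G)$.

\smallskip
\emph{Step 3. For suitable $N$, the set $\Sigma_N$ is infinite.}

The moduli space of stable bundles of class $\beta_1$ is quasi-compact.
By Lemma \ref{vanish}, we can therefore choose $N$ so that every such
bundle $P$ satisfies $\Hom(G,P)=0$ for $G$ general of type $N\beta_1$.
Suppose that $\Sigma_N$ is finite. Then some fixed $P$ is a summand of
$X(G)$ for general $G$. By \eqref{factor}, its multiplicity is
$\dim\Hom(G,P)$, which is divisible by $N$ by Lemma \ref{divis}. Hence
$X(G)=P^{\oplus N}$ and $[P]=\beta_1$. This contradicts the choice of $N$.

\smallskip
\emph{Step 4. Infinitely many members of $\Sigma_N$ have class $\beta_1$.}

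The set $\Sigma_N$ is constructible, since a stable $P$ of slope $\mu_1$
is a summand of $X(G)$ exactly when $\Hom(P,X(G))\ne0$. So it contains a
curve of stable bundles of some class $n\beta_1$. By Tsen's theorem
there is a Poincar\'e family over a dense open subset $Z^\circ$ of this
curve, which we take smooth and affine. By Langton's theorem \cite{La},
it extends to a family $\sP$ of semistable bundles over the smooth
completion $Z$. We have $\theta(\sP)>0$.

Take $N'$ sufficiently divisible and $G'\in\mathfrak U_{N'}$ general. Then
$\Hom(G',\sP_z)=\Ext^1(G',\sP_z)=0$ for the finitely many
$z\in Z\setminus Z^\circ$. So $R^1\pi_*\sHom(f^*G',\sP)$ is a torsion
sheaf supported in $Z^\circ$. By \eqref{degree}, its length is
$N'\theta(\sP)/n>0$. Restricting it to its reduced support, we see that
$$\bigoplus_{z\in Z^\circ}\Ext^1(G',\sP_z)$$
is a nonzero natural vector space. Put
$c_z=\dim\Ext^1(G',\sP_z)=\dim\Hom(G',\sP_z)$. Lemma \ref{divis} gives
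$\sum c_z\ge N'$. On the other hand, the $\sP_z$ with $z\in Z^\circ$ are
pairwise nonisomorphic, and by \eqref{factor} the bundle $\sP_z$ has
multiplicity $c_z$ in $X(G')$. Since $[X(G')]=N'\beta_1$, we get
$n\sum c_z\le N'$. Thus $n=1$.

\smallskip
Lemma \ref{rigid} now gives $E\cong E'$, a contradiction.
\end{proof}

\section{The genus of curves in moduli spaces}

In this section $B\subset M$ is an integral curve, possibly singular,
and $k=\Theta\cdot B$. Let $\sE$ be the restriction of a universal bundle
to $C\times B$, with fibers $E_y$. Fix two distinct smooth points
$y_0,y_1\in B$.

Let $N$ be sufficiently divisible, let $G_1,G_2$ be general of types
$N\beta_1,N\beta_2$, and put $\rho=N^2$. By Theorem \ref{separate}, we may
assume that $G_1,G_2$ are good for $E_y$ and that $m_{E_y}$ is injective,
for $y=y_0,y_1$ and for all singular points $y$. We may also assume that
$m_{E_{y_0}}+m_{E_{y_1}}$ is injective. Then $y\mapsto{\rm im}(m_{E_y})$ is
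a morphism in a neighborhood of these points. It extends over the
remaining smooth points to
$$B\to{\rm Gr}(\rho,V).$$
Let $\sW$ be the pullback of the dual tautological subbundle. It has rank
$\rho$ and is generated by the vector space $F=V^\vee$. Both $\sW$ and $F$
are natural, of weights $(1,-1)$.

\begin{lem}\label{W}
We have $\deg\sW\le\rho k$, and $\sW$ contains $\sO_B(y_0)^{\oplus\rho}$.
\end{lem}

\begin{proof}
For the first claim we pull everything back to the normalization of
$B$. Put
$$\sA=\pi_*\sHom(f^*G_1,\sE),\qquad
\sD=\pi_*\sHom(\sE,f^*(G_2\otimes\omega_C)).$$
These bundles have rank $N$, and the corresponding sheaves $R^1\pi_*$ are
torsion. By \eqref{degree} and relative duality,
$$\deg\sA\ge N\pair{\beta_1}{w(\sE)},\qquad
\deg\sD\ge N\pair{\beta_2}{w(\sE)}.$$
Hence $\deg(\sA\otimes\sD)\ge\rho\pair{\beta}{w(\sE)}=-\rho k$. Since
$\sA\otimes\sD$ is a subsheaf of full rank in $\sW^\vee$, the claim
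follows.

The map $F\to\sW_{y_0}\oplus\sW_{y_1}$ is surjective. So there are $\rho$
sections that vanish at $y_0$ and form a basis at $y_1$. This proves the
second claim.
\end{proof}

We next construct the analogue of a hyperplane section. A general
linear map $\sigma:\sW_{y_0}\to F$ gives an exact sequence
\begin{equation}\label{section}
0\to\sW_{y_0}\otimes\sO_B\xrightarrow{\ \sigma\ }\sW\to\sT\to0.
\end{equation}
The divisor $\Gamma$ of $\det\sigma$ is the pullback of a general Schubert
divisor. So it is nonempty, reduced and contained in the smooth locus,
and $\sT$ has length one at each of its points.

The scalar automorphisms of $G_1$ and $G_2$ act trivially on
$\Hom(\sW_{y_0},F)$. These spaces therefore form a vector bundle on an
open subset of the coarse moduli space of pairs of stable bundles.
Choose a rational section of this bundle that takes, at one point, a
value $\sigma$ with the properties above. By openness it has these
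properties at a general point. We fix such a section for each $N$.
Then \eqref{section} depends only on $(G_1,G_2)$, and $\sT$ is natural.

\begin{lem}\label{growth}
Let $\Gamma$ be a finite set and $U\subsetneq\bigoplus_{p\in\Gamma}H_p$ a
proper subspace that maps onto each $H_p$. Let $F\to W_p$ be surjections
onto spaces of dimension $\rho>0$, such that $F\to W_p\oplus W_q$ is
surjective for $p\ne q$. Then the image $U\cdot F$ of $U\otimes F$ in
$\bigoplus H_p\otimes W_p$ has dimension greater than $\rho\dim U$.
\end{lem}

\begin{proof}
Choose $F_0\subset F$ mapping isomorphically to every $W_p$, and use it to
identify each $W_p$ with $F_0$. Then $U\cdot F\supset U\otimes F_0$.
Suppose that equality holds. For $s\in F$ and $\lambda\in F_0^\vee$,
multiplication by the function $p\mapsto\lambda(s(p))$ then preserves $U$.
These functions separate the points of $\Gamma$, so they generate the
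algebra $\CC^\Gamma$. Hence $U$ is the direct sum of its projections
$H_p$, a contradiction.
\end{proof}

\begin{thm}\label{genus}
Let $B\subset M$ be an integral curve with $\Theta\cdot B=k$. Then
$$p_a(B)\le\frac{k(k-1)}2.$$
In particular, a curve of geometric genus $b$ satisfies
$-K_M\cdot B\ge1+\sqrt{8b+1}$.
\end{thm}

\begin{proof}
Fix $n\ge1$ with ${\rm H}^1(\sO_B(ny_0))=0$. We carry out the construction
above $n$ times, with integers $N_1,\dots,N_n$ and with $n$ independent
general pairs of bundles. This gives $\sW_i,F_i,\sT_i,\Gamma_i$ and
$\rho_i=N_i^2$. We choose the $N_j$ in increasing order of $j$ so that
\begin{equation}\label{pairs}
F_j\to(\sW_j)_p\oplus(\sW_j)_q\ \text{ is onto for $i<j$ and
$p\ne q$ in $\Gamma_i$.}
\end{equation}
To do this, fix one general choice of the first $j-1$ pairs and apply
Theorem \ref{separate} to the finitely many bundles $E_p$ involved.
Goodness and the injectivity of $m_{E_p}+m_{E_q}$ are open conditions on
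all $j$ pairs together, and the parameter space is irreducible. So
\eqref{pairs} holds for a general choice of all the pairs.

For $i\le j$, let $U_{ij}$ be the image of
$$F_i\otimes\dots\otimes F_j\to
H_{ij}:={\rm H}^0(\sT_i\otimes\sW_{i+1}\otimes\dots\otimes\sW_j).$$
The space $H_{ij}$ is a direct sum over the points of $\Gamma_i$, and
$U_{ij}$ maps onto each summand. Moreover $U_{ij}$ is natural in the
$2(j-i+1)$ bundles on which it depends. By Lemma \ref{divis},
$$u_{ij}=\frac{\dim U_{ij}}{\rho_i\cdots\rho_j}$$
is a positive integer. If $j<n$ and $U_{ij}=H_{ij}$, then
$U_{i,j+1}=H_{i,j+1}$. If $j<n$ and $U_{ij}\ne H_{ij}$, then \eqref{pairs}
and Lemma \ref{growth} give $u_{i,j+1}>u_{ij}$, hence
$u_{i,j+1}\ge u_{ij}+1$. So either $U_{in}=H_{in}$ or $u_{in}\ge n-i+1$.
By Lemma \ref{W}, $\dim H_{in}\le k\rho_i\cdots\rho_n$. Therefore
\begin{equation}\label{coker}
\frac{\dim(H_{in}/U_{in})}{\rho_i\cdots\rho_n}\le\max\{0,\,k-(n-i+1)\}.
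\end{equation}

Put $\sV_i=\sW_i\otimes\dots\otimes\sW_n$, $\sV_{n+1}=\sO_B$ and
$\eta_i=h^1(\sV_i)/\rk\sV_i$. From \eqref{section} we get
$$0\to\sV_{i+1}^{\oplus\rho_i}\to\sV_i\to\sT_i\otimes\sV_{i+1}\to0.$$
The image of ${\rm H}^0(\sV_i)$ in $H_{in}$ contains $U_{in}$. So the long
exact sequence and \eqref{coker} give
$$\eta_{i+1}-\eta_i\le\max\{0,\,k-(n-i+1)\}.$$
By Lemma \ref{W}, the bundle $\sV_1$ contains a sum of copies of
$\sO_B(ny_0)$ with torsion quotient, so $\eta_1=0$. Summing over $i$, we
obtain
$$p_a(B)=\eta_{n+1}\le\sum_{j\ge1}\max\{0,k-j\}=\frac{k(k-1)}2.\qedhere$$
\end{proof}

\section{Planes and minimal curves on moduli spaces}

\begin{defn}
A \textbf{plane} of $M$ is a subvariety $\Pi\subset M$ such that
$(\Pi,\Theta|_\Pi)\cong(\PP^2,\sO(1))$.
\end{defn}

\begin{prop}\label{degone}
A morphism $\nu:\PP^2\to M$ with $\nu^*\Theta=\sO(1)$ is a closed
immersion. Every integral surface $\Sigma\subset M$ with
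$\Theta^2\cdot\Sigma=1$ is a plane.
\end{prop}

\begin{proof}
The morphism $\nu$ maps each line birationally onto a curve of
$\Theta$-degree one. By Theorem \ref{genus} this curve has arithmetic
genus zero, so it is smooth and $\nu$ embeds the line. Every subscheme
of length two lies on a line, so $\nu$ is a closed immersion.

Let $S\to\Sigma$ be a resolution and $L$ the pullback of $\Theta$. Then $L$
is nef and $L^2=1$. For large $m$, a general member of $|m\Theta|$ cuts out
a smooth irreducible curve on $S$. It maps birationally onto a curve of
$\Theta$-degree $m$. Adjunction and Theorem \ref{genus} give
$$1+\frac{m^2+mK_S\cdot L}{2}\le\frac{m^2-m}{2}.$$
So $K_S\cdot L<-1$. As $K_S\cdot L\equiv L^2\pmod2$, we get
$K_S\cdot L\le-3$. By Kawamata--Viehweg vanishing,
$$0\le\chi(K_S+L)=\chi(\sO_S)+\tfrac12(K_S\cdot L+1),$$
so $\chi(\sO_S)\ge1$. Also $h^2(L)=0$, since $(K_S-L)\cdot L<0$. Hence
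$$h^0(L)\ge\chi(\sO_S)+\tfrac12(1-K_S\cdot L)\ge3.$$
On the normalization of $\Sigma$, the pullback of $\Theta$ is thus ample of
degree one with at least three sections. By Kobayashi and Ochiai
\cite[Theorem 1.1]{KO}, such a polarized surface is $(\PP^2,\sO(1))$. The
first assertion finishes the proof.
\end{proof}

\begin{ex}\label{types}
Let $V_1,V_2$ be stable of classes $\beta_1,\beta_2$. We consider three
kinds of families parametrized by $\PP^2$.
\begin{enumerate}
\item \textbf{Split type}: the extensions $0\to V_1\to E\to V_2\to0$ given
by the nonzero elements of a three-dimensional subspace of
$\Ext^1(V_2,V_1)$.
\item \textbf{Kernel type}: the kernels of the nonzero elements of a
three-dimensional subspace of $\Hom(W,V_2)$. Here $W$ is a bundle of
class $\beta+\beta_2$, and all these maps are surjective.
\item \textbf{Cokernel type}: the cokernels of the nonzero elements of a
three-dimensional subspace of $\Hom(V_1,W)$. Here $W$ is a bundle of
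class $\beta+\beta_1$, and all these maps are injective.
\end{enumerate}
In each case, a suitable twist of the family has $w=\beta_1$ on a line,
so $\theta=1$. If all members are stable with determinant $\sL$, we
obtain a plane of $M$ by Proposition \ref{degone}.

In case (1) stability is automatic \cite[Lemma 2.2]{MS}, and
$\dim\Ext^1(V_2,V_1)=r_1r_2(g-1)+1$. So $M$ contains planes whenever
$(g,r)\ne(2,2)$. The smooth cubics in planes of split type are Sun's
elliptic curves of split type of degree $6$ \cite[Example 3.6]{Su2}.
\end{ex}

We recall the description of lines from \cite{MS}, together with its
short proof.

\begin{lem}\label{lines}
Let $\sE$ on $C\times\PP^1$ define a map to $M$ with $\theta(\sE)=1$. After
a twist by some $\sO(j)$, there is an exact sequence
$$0\to V_1\boxtimes\sO(1)\to\sE\to V_2\boxtimes\sO\to0$$
with $V_i$ stable of class $\beta_i$.
\end{lem}

\begin{proof}
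Let $0=\sE_0\subset\dots\subset\sE_n=\sE$ be the relative
Harder--Narasimhan filtration over $C$. On a general fiber of $f$, the
sheaf $\sF_i=\sE_i/\sE_{i-1}$ is a sum of copies of $\sO(a_i)$, with
$a_1>\dots>a_n$. Let $\gamma_i$ be the class of $\sE_i$ on a general fiber
of $\pi$. Sun's degree formula \cite[Theorem 2.2]{Su2} reads
$$\theta(\sE)=r\sum_{i=1}^nc_2(\sF_i(-a_i))
+\sum_{i=1}^{n-1}\pair{\gamma_i}{\beta}(a_i-a_{i+1}).$$
Each $c_2(\sF_i(-a_i))$ is a nonnegative integer, and it is zero only if
$\sF_i(-a_i)$ is pulled back from $C$ \cite[Lemma 2.2]{Su1}. Each
$\pair{\gamma_i}{\beta}$ is positive by stability. Since $r\ge2$, all the
$c_2$ vanish, and we have $n=2$, $a_1-a_2=1$ and $\gamma_1=\beta_1$.
Stability of the $V_i$ follows from Lemma \ref{farey}.
\end{proof}

\begin{prop}\label{planes}
Every plane of $M$ is of split, kernel or cokernel type.
\end{prop}

\begin{proof}
Let $\sE$ be the family on $C\times\PP^2$, twisted so that $w=\beta_1$ on
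lines. Then the sequence of Lemma \ref{lines} holds on every line with
no further twist. Let $I\subset\PP^2\times\check\PP^2$ be the incidence
variety, with projections $p,q$ and hyperplane classes $H,H'$. We use
the same letters after taking the product with $C$. By base change,
$\sS=q_*(p^*\sE(-H))$ is a bundle on $C\times\check\PP^2$, and there is an
exact sequence of bundles
\begin{equation}\label{flag}
0\to q^*\sS(H)\to p^*\sE\to q^*\sQ\to0.
\end{equation}
Here $\sS$ and $\sQ$ are families of stable bundles of classes $\beta_1$ and
$\beta_2$.

For $y\in\PP^2$, the fiber $p^{-1}(y)$ is a line $\ell\subset\check\PP^2$.
On it, \eqref{flag} becomes $0\to\sS|_\ell\to f^*E_y\to\sQ|_\ell\to0$. By
Proposition \ref{euclid}, the moduli map of $\sS$ or of $\sQ$ contracts
$\ell$, so it is constant on $\check\PP^2$. Dualizing exchanges these two
cases, and it exchanges kernel and cokernel types. So we may assume
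$$\sQ=V_2\boxtimes\sO(a),\qquad a=\theta(\sS|_\ell)\ge0.$$

If $a=0$, then $\sS$ is also constant in moduli and $w(\sS|_\ell)=0$. So
$\sS=V_1\boxtimes\sO$. Applying $p_*$ to \eqref{flag}, we see that the
plane is of split type.

Suppose $a>0$, and let $G$ have type $\beta_1$. By \eqref{degree}, the
complex $R\pi_*\sHom(f^*G,\sS)$ has Chern character $-aH'+cH'^2$ for some
$c\in\mathbb Q$. By \eqref{flag}, the class
$$\xi=(-aH'+cH'^2)e^H+e^{aH'}$$
is pulled back from $\PP^2$. So its components satisfy $\xi_2\cdot H=0$ and
$\xi_3=0$. On $I$ we have $H^3=H'^3=0$ and $H^2H'=HH'^2=1$. The two
equations become
$$-a+c+\frac{a^2}2=0,\qquad-\frac a2+c=0.$$
Hence $a=1$.

We have $Rq_*\sO(-H)=0$ and $Rq_*\sO(-2H)=\sO(-1)[-1]$. So \eqref{flag}
gives
$$Rq_*(p^*\sE(-2H))=(V_2\boxtimes\sO)[-1].$$
Therefore $Rf_*\sE(-2)=V_2[-1]$, and $R^1f_*\sE(-2)$ restricts
isomorphically to the corresponding sheaf for every line of $\PP^2$. The
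identity of $V_2$ defines an extension
$$0\to\sE\to\sE'\to V_2\boxtimes\sO(2)\to0.$$
On a line in $\{x\}\times\PP^2$, it is the universal extension of
$\sO(2)^{\oplus r_2}$ by $\sO(1)^{\oplus r_1}\oplus\sO^{\oplus r_2}$. So
$\sE'(-1)$ is trivial on every such line. A bundle on $\PP^2$ that is
trivial on all lines is trivial \cite[Chapter I, Theorem 3.2.1]{OSS}.
Hence $\sE'=W\boxtimes\sO(1)$ for a bundle $W$ on $C$, and the plane is of
kernel type.
\end{proof}

We use the following consequence of the Castelnuovo--Halphen bounds.
Given $n$ and $s\ge2$, there is a constant $c_0$ such that an integral
curve of degree $e$ in $\PP^n$, lying on no integral surface of degree
less than $s$, satisfies
\begin{equation}\label{halphen}
p_a\le\frac{e^2}{2s}+c_0e.
\end{equation}
If the curve spans a $\PP^m$ with $m-1\le s$, this follows from the main
theorem of \cite{CCD}. If $m-1>s$, it follows from Castelnuovo's bound.

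\begin{prop}\label{gap}
There is a constant $c=c(g,r)$ such that every integral curve $B\subset M$
with $\Theta\cdot B=k$ that lies in no plane of $M$ satisfies
$$p_a(B)\le\frac{k^2}4+ck.$$
\end{prop}

\begin{proof}
For given $g$ and $r$, the pairs $(M,\Theta)$ form a bounded family. So
there are integers $m,n,t$, depending only on $g$ and $r$, such that
$m\Theta$ embeds $M$ in $\PP^n$ as an intersection of hypersurfaces of
degree $t$. The curve $B$ has degree $mk$ in $\PP^n$. If it lies on no
surface of degree less than $s=2m^2$, then \eqref{halphen} gives the
claim.

Otherwise let $\Sigma\supset B$ be an integral surface of degree less than
$2m^2$. If $\Sigma\subset M$, then $\Theta^2\cdot\Sigma=1$. So $\Sigma$ is a
plane by Proposition \ref{degone}, which is excluded. If
$\Sigma\not\subset M$, B\'ezout's theorem gives $k<2mt$. By Theorem
\ref{genus}, these curves are covered by enlarging $c$.
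\end{proof}

Recall that $\delta(b)$ is the least value of $-K_M\cdot B$ over the
integral curves $B\subset M$ of geometric genus $b$, and that
$\kappa(b)=\lceil(3+\sqrt{8b+1})/2\rceil$.

\begin{thm}\label{main}
Let $C$ be any smooth projective curve of genus $g\ge2$. Let $r\ge2$ be
prime to $d$, and assume $(g,r)\ne(2,2)$.
\begin{enumerate}
\item For every $b\ge1$, we have $\delta(b)\in\{2\kappa(b)-2,\,2\kappa(b)\}$.
\item There is an integer $b_0=b_0(g,r)$ such that $\delta(b)=2\kappa(b)$
for all $b\ge b_0$. For such $b$, a curve of geometric genus $b$ has
anticanonical degree $\delta(b)$ if and only if it is a curve of degree
$\kappa(b)$ in a plane of split, kernel or cokernel type.
\end{enumerate}
\end{thm}

\begin{proof}
The integer $\kappa=\kappa(b)$ is the least positive integer with
$(\kappa-1)(\kappa-2)/2\ge b$. By Severi's classical theorem, there is an
integral nodal plane curve of degree $\kappa$ and geometric genus $b$. By
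Example \ref{types}, $M$ contains a plane, so $\delta(b)\le2\kappa$.

Let $B\subset M$ have geometric genus $b$ and $-K_M\cdot B=2k=\delta(b)$.
Theorem \ref{genus} gives $k(k-1)/2\ge b$, so $k+1\ge\kappa$. This proves
(1).

We have $k\le\kappa\le\sqrt{2b}+3$. If $B$ lies in no plane, Proposition
\ref{gap} gives
$$b\le\frac{(\sqrt{2b}+3)^2}4+c(\sqrt{2b}+3),$$
which fails for $b\ge b_0(g,r)$. For such $b$ the curve $B$ lies in a
plane, and so $k=\kappa$. The plane is described by Proposition
\ref{planes}. The converse is clear.
\end{proof}

When $(g,r)=(2,2)$, the variety $M$ is a smooth intersection of two
quadrics in $\PP^5$, and it contains no plane. In all cases, Proposition
\ref{gap} proves the following statement for large $k$. We expect that
no restriction on $k$ is needed.

\begin{conj}
Let $r\ge2$ be prime to $d$. Every integral curve $B\subset M$ with
$\Theta\cdot B=k$ satisfies $p_a(B)\le(k-1)(k-2)/2$. For $k\ge3$, equality
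holds if and only if $B$ lies in a plane of $M$.
\end{conj}

\end{document}
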